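\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bJ}{\mathbf{J}}

\title{A classification of Schubert polynomials with Schubert complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all permutations $w$ for which $x^\mu\Sch_w(x^{-1})$ is a Schubert polynomial for some $\mu$, answering a question of Fan, Guo and Liu. Their conjectured pattern criterion is sufficient but not necessary, and no criterion by pattern avoidance exists.
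\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

If one inverts the variables of a Schur polynomial and multiplies by a suitable monomial, the result is again a Schur polynomial. This reflects the fact that the dual of an irreducible representation of $GL_m$ is irreducible. The goal of this paper is to determine how much of this symmetry survives for the Schubert polynomials $\Sch_w$ of Lascoux and Sch\"utzenberger \cite{LS}.

A polynomial of the form
\[
x^\mu\,\Sch_w(x^{-1})=x_1^{\mu_1}x_2^{\mu_2}\cdots\,\Sch_w(x_1^{-1},x_2^{-1},\dots)
\]
is called a \emph{complement} of $\Sch_w$. Complements arise in several places. Huh, Matherne, M\'esz\'aros and St.~Dizier \cite{HMMS} proved that their normalizations are Lorentzian. For the staircase $\mu=(n-1,\dots,1,0)$ they are specializations of the padded Schubert polynomials of Gaetz and Gao \cite{GG}. Yu \cite{Yu} identified them, after reversing the variables, with top Lascoux polynomials.

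Fan, Guo and Liu \cite{FGL} asked when a complement of $\Sch_w$ is itself a Schubert polynomial. We call $w$ \emph{complementable} if this happens for some $\mu$. They proved that $\mu$ must be a partition, and that the staircase complement is a Schubert polynomial exactly when $w$ avoids $132$ and $312$. They also showed that $1432$ is not complementable. For the general question they proposed the following answer \cite[Conjecture 1.3]{FGL}: a permutation is complementable if and only if it avoids the patterns
\begin{equation}\label{eq-six}
1432,\quad 13254,\quad 14253,\quad 24153,\quad 31524,\quad 361452 .
\end{equation}
An earlier arXiv version of their paper made the weaker conjecture that no permutation containing $1432$ is complementable.

We answer the question for all $w$ and all $\mu$ in Theorem \ref{thm-main}. A permutation is complementable exactly when it avoids $1432$, $14253$, $24153$, $31524$ and satisfies an explicit system of linear inequalities, read off from its Rothe diagram. It follows that the weaker conjecture is true, that avoiding the patterns \eqref{eq-six} is sufficient, and that it is not necessary.

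\subsection{A brief summary}

In \S\ref{sec-columns} we recall the theorem of Kra\'skiewicz and Pragacz, which expresses the coefficients of $\Sch_w$ through products of minors, one minor for each column of the Rothe diagram. We then study how two columns can overlap. This singles out a class of permutations that we call laminar. They are exactly the permutations avoiding the four patterns above (Proposition \ref{prop-patterns}).

In \S\ref{sec-compare} we suppose that $\Sch_v$ is a complement of $\Sch_w$. A comparison of Newton polytopes matches the nontrivial columns of $w$ with those of $v$. Here we use the viewpoint of Fink, M\'esz\'aros and St.~Dizier \cite{FMS}, for whom the Newton polytope is a Minkowski sum over the columns. Newton polytopes do not suffice to finish the argument. One further coefficient has to be computed, and this shows that $w$ and $v$ are laminar (Proposition \ref{prop-laminar}).

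In \S\ref{sec-data} we show that the Schubert polynomial of a laminar permutation is a monomial times a product of Schur polynomials, whose sets of variables are nested or disjoint intervals. We then determine which products occur, up to a monomial factor (Proposition \ref{prop-realize}). The classification and its consequences are assembled in \S\ref{sec-main}.

\subsection{Complements and pattern containment}

The last pattern of \eqref{eq-six} does not belong on the list. We have
\begin{equation}\label{eq-ex1}
\begin{aligned}
\Sch_{361452}&=s_{(4,2)}(x_1,x_2)\,(x_3x_4+x_3x_5+x_4x_5),\\
\Sch_{4712536}&=s_{(5,3)}(x_1,x_2)\,(x_3+x_4+x_5),
\end{aligned}
\end{equation}
and these are complements of each other for $\mu=(7,7,1,1,1)$. This is easy to overlook, since no complement of $\Sch_{361452}$ is indexed by an element of $S_6$.

The second pattern causes a more serious problem. With $e_r$ denoting an elementary symmetric polynomial, we have
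\begin{equation}\label{eq-ex2}
\Sch_{13254}=(x_1+x_2)\,e_1(x_1,\dots,x_4),\qquad
\Sch_{1325674}=(x_1+x_2)\,e_3(x_1,\dots,x_6).
\end{equation}
The first polynomial has no Schubert complement. The second is its own complement for $\mu=(2,2,1,1,1,1)$, although $1325674$ contains $13254$. So the conjecture cannot be repaired by changing the list of patterns.

Roughly speaking, a product of nested Schur polynomials is a Schubert polynomial when the outer factor leaves enough room for the inner ones. Taking the complement changes the amount of room, and a larger permutation can supply the room that a smaller one lacks. Corollary \ref{cor-patterns} makes this precise.

\section{Columns of a permutation}\label{sec-columns}

We write $[a,b]$ for the set of integers $i$ with $a\le i\le b$. For a finite set $B$ of positive integers, $\one_B$ is its indicator vector, and $\eps_i=\one_{\{i\}}$. Permutations lie in $S_\infty=\bigcup_N S_N$. None of the patterns in \eqref{eq-six} ends with its largest entry, so avoiding them does not depend on the choice of $N$.

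\subsection{Review of Schubert polynomials}

The \emph{columns} of a permutation $w$ are the sets
\[
C_k=C_k(w)=\{\,i<k \mid w(i)>w(k)\,\},\qquad k\ge1 .
\]
Thus $C_k$ is column number $w(k)$ of the Rothe diagram. We call $k$ the \emph{position} of this column.

For finite sets $B$ and $C$ of the same size, write $B\le C$ if $|B\cap[1,t]|\ge|C\cap[1,t]|$ for all $t$. Let $Y=(y_{ij})$ be an upper triangular matrix whose entries $y_{ij}$ with $i\le j$ are independent variables. Let $\Delta_{B,C}$ be its minor with rows $B$ and columns $C$. This minor is nonzero exactly when $B\le C$. If we put $y_{ij}$ in degree $\eps_i$, it is homogeneous of degree $\one_B$.

Suppose that $B\le C$, and that $B$ and $C$ agree outside an interval $J$. Then the submatrix in question is block triangular, and
\begin{equation}\label{eq-block}
\Delta_{B,C}=\Delta_{B\cap J,\,C\cap J}\prod_{i\in C\setminus J}y_{ii}.
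\end{equation}

We use the theorem of \cite{KP} in the following form, for which see \cite{Mag,FMS}.

\begin{thm}[Kra\'skiewicz--Pragacz]\label{thm-KP}
The coefficient of $x^\gamma$ in $\Sch_w$ is the dimension of the complex vector space spanned by the products
\[
\prod_k\Delta_{B_k,\,C_k(w)},\qquad\text{where } B_k\le C_k(w)\text{ for all $k$ and }\sum_k\one_{B_k}=\gamma .
\]
\end{thm}

In particular, $x^\gamma$ occurs in $\Sch_w$ if and only if at least one such family $(B_k)$ exists.

We also need the Grassmannian case \cite[Chapter IV]{Mac}. Let $\lambda$ be a partition with at most $m$ rows, and let $u$ be the permutation of shape $\lambda$ with no descent outside position $m$. The nonempty columns of $u$ are the sets $[m-r+1,m]$, where $r$ runs through the column lengths of $\lambda$, and $\Sch_u=s_\lambda(x_1,\dots,x_m)$.

\subsection{Simple columns}

\begin{defn}
A \emph{corner} of a column $C$ is an integer $t\ge1$ with $t\notin C$ and $t+1\in C$. The column is \emph{trivial} if it has no corner, and \emph{simple} if it has exactly one.
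\end{defn}

Let $p_k$ be the least positive integer that is not in $C_k$. A trivial column is equal to $[1,p_k-1]$. A simple column has the form
\[
C_k=[1,p_k-1]\cup[q_k+1,c_k],\qquad p_k\le q_k<c_k<k,
\]
where $q_k$ is the corner. We call $I_k=[p_k,c_k]$ the \emph{support} of this column and $r_k=c_k-q_k$ its \emph{height}. Note that $0<r_k<|I_k|$. The sets $B\le C_k$ are exactly
\begin{equation}\label{eq-bases}
B=[1,p_k-1]\cup B',\qquad B'\subset I_k,\quad |B'|=r_k .
\end{equation}

\begin{lemma}\label{lem-simple}
A permutation has a column with at least two corners if and only if it contains one of the patterns $14253$, $24153$, $15243$, $25143$.
\end{lemma}

\begin{proof}
The column $C_k$ has at least two corners exactly when there are $i_1<i_2<i_3<i_4$ with $i_1,i_3\notin C_k$ and $i_2,i_4\in C_k$. This means that $i_4<k$, that $w(i_1)$ and $w(i_3)$ are below $w(k)$, and that $w(i_2)$ and $w(i_4)$ are above it. The four patterns record the possible relative orders of these five entries.
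\end{proof}

\subsection{Pairs of columns}

Let $C_k$ and $C_l$ be simple columns whose supports are distinct but not disjoint. After exchanging $k$ and $l$ if necessary, either $p_k<p_l$, or $p_k=p_l$ and $c_l<c_k$. With this ordering, we call $(k,l)$ an \emph{overlapping pair}. For instance, $(k,l)$ is an overlapping pair whenever $I_l\subsetneq I_k$.

\begin{lemma}\label{lem-pairs}
An overlapping pair $(k,l)$ is of exactly one of the following types.
\begin{enumerate}
\item[\rm(N)] $l\le q_k$. In this case $p_k\le p_l<c_l<q_k$, and $w$ contains $13254$.
\item[\rm(L)] $p_k=p_l$ and $q_k\le q_l<c_l<c_k$. In this case $w$ contains $1432$.
\item[\rm(R)] $p_k<p_l$, $q_l\le q_k$ and $c_k\le c_l$. In this case $w$ contains $1432$ or $31524$.
\end{enumerate}
\end{lemma}

\begin{proof}
The listed inequalities show that the three types exclude one another. If $l\le q_k$, then the positions $p_l<c_l<l$ lie in $[p_k,q_k]$, so their entries are less than $w(k)$. Together with $c_k$ and $k$ they form the pattern $13254$. From now on we assume that $l>q_k$.

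Suppose that $p_k=p_l$, so that $c_l<c_k$. If $l\le c_k$, then $l\in C_k$. If $l>c_k$, then $c_k\notin C_l$, so that $w(l)>w(c_k)$. In both cases $w(l)>w(k)$. Hence $C_l$ does not meet $[p_k,q_k]$, which gives $q_k\le q_l$. The pair is of type (L). Since $c_l+1\in[q_k+1,c_k]$, we have
\[
w(p_k)<w(k)<w(c_l+1)\le w(l)<w(c_l).
\]
So the positions $p_k<c_l<c_l+1<k$ form the pattern $1432$.

Suppose that $p_k<p_l$. Then $p_k\in C_l$, and therefore
\begin{equation}\label{eq-five}
w(p_l)<w(l)<w(p_k)<w(k)<w(c_k).
\end{equation}
Thus neither $p_l$ nor $l$ lies in $[q_k+1,c_k]$. The supports meet, so $p_l\le c_k$, and we conclude that $p_l\le q_k$ and $l>c_k$. All entries in the positions $[q_k+1,c_k]$ exceed $w(l)$. So this interval is contained in $C_l$, and it lies to the right of $p_l$. The pair is therefore of type (R). By \eqref{eq-five}, if $l<k$ then the positions $p_k<p_l<c_k<l<k$ form the pattern $31524$. If $k<l$, then $p_l<c_k<k<l$ form the pattern $1432$.
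\end{proof}

\subsection{Laminar permutations}

\begin{defn}
A permutation is \emph{laminar} if all its columns are trivial or simple, and all its overlapping pairs are of type (N).
\end{defn}

Any two supports of a laminar permutation are nested or disjoint. If $I_l\subsetneq I_k$, then the position $l$, and with it the whole interval $I_l$, lies weakly to the left of the corner $q_k$.

\begin{prop}\label{prop-patterns}
A permutation is laminar if and only if it avoids $1432$, $14253$, $24153$ and $31524$. A laminar permutation avoids $13254$ if and only if its distinct supports are disjoint.
\end{prop}

\begin{proof}
Both $15243$ and $25143$ contain $1432$. So a permutation avoiding the four patterns is laminar, by Lemmas \ref{lem-simple} and \ref{lem-pairs}.

Conversely, let $w$ be laminar. It avoids $14253$ and $24153$ by Lemma \ref{lem-simple}.

Suppose that the positions $a<b<l<k$ form $1432$. The columns $C_k$ and $C_l$ both omit $a$ and contain $b$, so they are simple and their supports meet. Since $l\in C_k$ and $l>a$, we have $q_k<l\le c_k$. Then $c_l<c_k$, so laminarity forces $I_l\subsetneq I_k$ and $l\le q_k$. This is a contradiction.

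Suppose that the positions $a<b<d<l<k$ form $31524$. Both $C_k$ and $C_l$ omit $b$ and contain $d$, so they are simple and their supports meet. As $a\notin C_k$ and $a\in C_l$, we have $p_k\le a<p_l$. Laminarity now forces $l\le q_k$, whereas $q_k<d<l$.

For the last claim, an overlapping pair produces $13254$ by Lemma \ref{lem-pairs}. Conversely, if the positions $a<b<l<d<k$ form $13254$, then $a\in I_l\cap I_k$ and $d\in I_k\setminus I_l$.
\end{proof}

\section{Comparing a Schubert polynomial with its complement}\label{sec-compare}

Throughout this section, $w$ and $v$ are permutations such that
\begin{equation}\label{eq-comp}
x^\mu\,\Sch_w(x^{-1})=\Sch_v(x).
\end{equation}
This relation is symmetric in $w$ and $v$.

\subsection{Extreme monomials}

We order exponent vectors of a given total degree by dominance, that is, by comparing all partial sums. For any permutation $u$, put
\[
\alpha(u)=\sum_k\one_{C_k(u)},\qquad \tau(u)=\sum_k\one_{[1,|C_k(u)|]} .
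\]
By Theorem \ref{thm-KP}, these are the least and the greatest exponent occurring in $\Sch_u$. The map $\gamma\mapsto\mu-\gamma$ reverses dominance, so \eqref{eq-comp} gives
\begin{equation}\label{eq-extremes}
\mu-\alpha(w)=\tau(v),\qquad \mu-\tau(w)=\alpha(v).
\end{equation}

\begin{lemma}\label{lem-edges}
Let $u$ be a permutation and $t\ge1$.
\begin{enumerate}
\item[\rm(i)] The largest $m$ for which the exponent $\alpha(u)+m(\eps_t-\eps_{t+1})$ occurs in $\Sch_u$ is the number of columns of $u$ with a corner at $t$.
\item[\rm(ii)] The largest $m$ for which the exponent $\tau(u)-m(\eps_t-\eps_{t+1})$ occurs in $\Sch_u$ is the number of nontrivial columns of $u$ with $t$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(B_k)$ be a family as in Theorem \ref{thm-KP}. For all $k$ and $s$ we have
\[
|C_k\cap[1,s]|\le|B_k\cap[1,s]|\le\min(|C_k|,s).
\]
In (i), the left inequality must be an equality for all $k$ and all $s\ne t$. So $B_k$ is either $C_k$, or is obtained from $C_k$ by replacing $t+1$ with $t$. The second option is available exactly when $t$ is a corner of $C_k$.

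In (ii), the right inequality must be an equality for all $k$ and all $s\neq t$. So either $B_k=[1,|C_k|]$, or $|C_k|=t$ and $B_k=[1,t-1]\cup\{t+1\}$. The second option satisfies $B_k\le C_k$ exactly when $C_k$ is nontrivial.
\end{proof}

\begin{cor}\label{cor-simple}
Every column of $w$ and of $v$ is trivial or simple.
\end{cor}

\begin{proof}
Sum Lemma \ref{lem-edges} over $t$ and use \eqref{eq-extremes}. We find that the total number of corners of the columns of $w$ equals the number of nontrivial columns of $v$, and likewise with $w$ and $v$ exchanged. Every nontrivial column has at least one corner. Hence the four numbers are equal, and every nontrivial column has exactly one corner.
\end{proof}

\subsection{Matching the columns}

For an interval $I$ and an integer $0<r<|I|$, define a function on finite sets $S$ of positive integers by
\[
\phi_{I,r}(S)=\min(|S\cap I|,r).
\]
We call a function \emph{additive} if it has the form $S\mapsto\sum_{i\in S}a_i$. The $\phi_{I,r}$ are rank functions of uniform matroids, and the next lemma is an elementary relative of the independence of Schubert matroids in \cite{DF}.

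\begin{lemma}\label{lem-indep}
The functions $\phi_{I,r}$ are linearly independent modulo additive functions.
\end{lemma}

\begin{proof}
Given a nontrivial relation, choose a term $\phi_{I,r}$ with nonzero coefficient such that $I=[p,c]$ is maximal under inclusion. Pick $S\subset[p+1,c-1]$ with $|S|=r-1$, and consider the functional
\[
f\longmapsto f(S\cup\{p\})+f(S\cup\{c\})-f(S)-f(S\cup\{p,c\}).
\]
It vanishes on additive functions. On $\phi_{I',r'}$ it takes the value $1$ if $I'\supset I$ and $r'=r$, and the value $0$ otherwise. So the chosen coefficient is zero, a contradiction.
\end{proof}

\begin{prop}\label{prop-match}
There is a bijection $k\mapsto\hat k$ from the positions of the simple columns of $w$ to those of $v$, which preserves the support $I_k$ and replaces the height $r_k$ by $|I_k|-r_k$.
\end{prop}

\begin{proof}
Let $D(S)$ be the largest total degree in the variables $x_i$, $i\in S$, of a monomial of $\Sch_v$. By Theorem \ref{thm-KP}, it is the sum over the columns $C$ of $v$ of $\max_{B\le C}|B\cap S|$. By \eqref{eq-comp}, it is also $\sum_{i\in S}\mu_i$ minus the sum over the columns $C$ of $w$ of $\min_{B\le C}|B\cap S|$.

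Trivial columns contribute additive functions to both expressions. For a simple column $C$ with support $I=[p,c]$ and height $r$, formula \eqref{eq-bases} gives
\begin{align*}
\max_{B\le C}|B\cap S|&=|S\cap[1,p-1]|+\phi_{I,r}(S),\\
\min_{B\le C}|B\cap S|&=|S\cap[1,c]|-\phi_{I,|I|-r}(S).
\end{align*}
Now compare the two expressions for $D$ using Lemma \ref{lem-indep}.
\end{proof}

Fix such a bijection, and write $\hat C_k$ for the column $C_{\hat k}(v)$. Its support is $[p_k,c_k]$ and its height is $q_k-p_k+1$. Its corner $\hat q_k$ and its size are therefore
\begin{equation}\label{eq-hat}
\hat q_k=p_k+c_k-1-q_k,\qquad |\hat C_k|=q_k .
\end{equation}
If $(k,l)$ is an overlapping pair of $w$, then $(\hat k,\hat l)$ is an overlapping pair of $v$.

\begin{lemma}\label{lem-types}
The permutation $w$ has no pair of type {\rm(R)}. If $(k,l)$ is of type {\rm(L)}, then $(\hat k,\hat l)$ is of type {\rm(N)}.
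\end{lemma}

\begin{proof}
Suppose that $(k,l)$ is of type (R). Since $c_k\le c_l$, the pair $(\hat k,\hat l)$ can only be of type (R), so $\hat q_l\le\hat q_k$. But $p_k<p_l$, $c_k\le c_l$ and $q_l\le q_k$ give $\hat q_l>\hat q_k$ by \eqref{eq-hat}.

Suppose that $(k,l)$ is of type (L). Since $p_k=p_l$, the pair $(\hat k,\hat l)$ is of type (L) or (N). From $c_l<c_k$ and $q_k\le q_l$ we get $\hat q_l<\hat q_k$, which rules out type (L).
\end{proof}

\subsection{One more coefficient}

Up to this point we have only used which monomials occur. The following example shows that this cannot be enough.

\begin{example}\label{eg-14352}
The nonempty columns of $14352$ are $\{2\}$ and $\{2,3,4\}$, and they form a pair of type (L). One has
\[
\Sch_{14352}=(x_1+x_2)\,e_3(x_1,\dots,x_4)-x_1x_2x_3x_4 .
\]
The complement of $\Sch_{13254}$ for $\mu=(2,2,1,1)$ is $(x_1+x_2)\,e_3(x_1,\dots,x_4)$. The two polynomials contain the same monomials, and differ only in the coefficient of $x_1x_2x_3x_4$.
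\end{example}

A discrepancy of this kind is always present.

\begin{prop}\label{prop-laminar}
If \eqref{eq-comp} holds, then $w$ and $v$ are laminar.
\end{prop}

\begin{proof}
By symmetry it suffices to treat $w$. By Corollary \ref{cor-simple} and Lemma \ref{lem-types}, we need only exclude pairs of type (L). Since there are no pairs of type (R), any two supports of $w$ are nested or disjoint.

Suppose that there are pairs of type (L), and choose one, $(k,l)$, with $q_l-q_k$ as small as possible. Put
\[
a=q_k,\qquad b=q_l+1,\qquad J=[a,b],\qquad \gamma=\alpha(w)+\eps_a-\eps_b .
\]
Then $|J|\ge2$ and $J\subset I_l\subsetneq I_k$. We will show that the coefficient of $x^\gamma$ in $\Sch_w$ is at most $|J|-1$, while the coefficient of $x^{\mu-\gamma}$ in $\Sch_v$ is at least $|J|$. This contradicts \eqref{eq-comp}.

\smallskip
\emph{Step 1: the columns with a corner in $J$.} Let $C_m$ be a simple column of $w$ with $a\le q_m<b$. We claim that
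\begin{equation}\label{eq-kinds}
C_m\cap J=J\setminus\{a\}\qquad\text{or}\qquad C_m\cap J=\{b\}.
\end{equation}
The supports $I_m$ and $I_l$ both contain $q_m$, so they are nested.

If $I_m\supsetneq I_l$, then $(m,l)$ is an overlapping pair. It is not of type (N), because $l>q_l\ge q_m$. So it is of type (L), and minimality gives $q_m=a$. As $c_m>c_l\ge b$, the first alternative of \eqref{eq-kinds} holds.

If $I_m\subset I_l$, then $(k,m)$ is an overlapping pair. It is not of type (N), because $m>q_m\ge q_k$. So it is of type (L), and minimality gives $q_m=b-1$. As $p_m=p_k\le a$, the second alternative holds.

\smallskip
\emph{Step 2: the upper bound.} Let $(B_m)$ be a family with $B_m\le C_m$ and $\sum_m\one_{B_m}=\gamma$. The integers
\[
\sigma_m(t)=|B_m\cap[1,t]|-|C_m\cap[1,t]|
\]
are nonnegative. Their sum over $m$ is $1$ for $a\le t<b$, and $0$ for all other $t$. In particular, each $B_m$ agrees with $C_m$ outside $J$. If $B_m\ne C_m$, then $C_m$ has a corner in $[a,b-1]$, so Step 1 applies. There are two possibilities:
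\begin{itemize}
\item $C_m\cap J=J\setminus\{a\}$ and $B_m\cap J=J\setminus\{j\}$ for some $j>a$. Then $\sigma_m$ is the indicator function of $[a,j-1]$.
\item $C_m\cap J=\{b\}$ and $B_m\cap J=\{j\}$ for some $j<b$. Then $\sigma_m$ is the indicator function of $[j,b-1]$.
\end{itemize}
These intervals must partition $[a,b-1]$. So either one column is altered and its interval is all of $[a,b-1]$, or two columns are altered, one in each way and with the same $j$.

For $j\in J$, put $f_j=\Delta_{J\setminus\{j\},\,J\setminus\{a\}}$. By \eqref{eq-block}, in every case
\[
\prod_m\Delta_{B_m,C_m}=\frac{f_j\,y_{jb}}{f_a\,y_{bb}}\prod_m\Delta_{C_m,C_m}\qquad\text{for some }j\in J .
\]
The $|J|$ polynomials $f_j\,y_{jb}$ satisfy the relation
\[
\sum_{j\in J}(-1)^jf_j\,y_{jb}=0 .
\]
Indeed, up to sign the left side is the expansion of a determinant with rows $J$ in which column $b$ of $Y$ appears twice. By Theorem \ref{thm-KP}, the coefficient of $x^\gamma$ in $\Sch_w$ is at most $|J|-1$.

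\smallskip
\emph{Step 3: the lower bound.} By \eqref{eq-extremes} we have $\mu-\gamma=\tau(v)-\eps_a+\eps_b$. By \eqref{eq-hat}, the columns $\hat C_k$ and $\hat C_l$ of $v$ have $a$ and $b-1$ elements respectively. For $j\in J$, put
\[
F_j=\Delta_{[1,a-1]\cup\{j\},\ \hat C_k},\qquad G_j=\Delta_{[1,b]\setminus\{j\},\ \hat C_l}.
\]
These minors are nonzero by \eqref{eq-bases}, since $J\subset I_l\subset I_k$. Let $H$ be the product of the nonzero minors $\Delta_{[1,|C|],\,C}$ over all other columns $C$ of $v$. Each $F_jG_jH$ is one of the products of Theorem \ref{thm-KP}, and has degree $\mu-\gamma$.

Divide $F_j$ and $G_j$ by their common factor $\prod_{i<p_k}y_{ii}$. By \eqref{eq-block}, what remains of $F_j$ involves only the columns $[\hat q_k+1,c_k]$ of $Y$, and what remains of $G_j$ involves only the columns $[\hat q_l+1,c_l]$. The pair $(\hat k,\hat l)$ is of type (N) by Lemma \ref{lem-types}, so $c_l<\hat q_k$ and these two sets of variables are disjoint. The $F_j$ have distinct degrees, so they are linearly independent. Hence the $|J|$ products $F_jG_jH$ are linearly independent, as required.
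\end{proof}

\section{Products of Schur polynomials}\label{sec-data}

\subsection{Laminar data}

\begin{defn}
A \emph{laminar datum} $\Lambda$ is a finite set of intervals of positive integers, any two of which are nested or disjoint, together with a nonempty partition $\lambda^I$ with fewer than $|I|$ rows for each interval $I$ of the set. We write
\begin{itemize}
\item $n_I$ for the number of columns of $\lambda^I$,
\item $h_I$ for the length of its longest column,
\item $g_I$ for the length of its shortest column.
\end{itemize}
The \emph{roots} of $\Lambda$ are its maximal intervals. The \emph{children} of $I$ are the maximal ones among the intervals of $\Lambda$ properly contained in $I$.

The \emph{dual} datum $\Lambda^*$ has the same intervals. Its partition $(\lambda^I)^*$ is obtained from $\lambda^I$ by replacing each column of length $r$ with a column of length $|I|-r$.
\end{defn}

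Passing to the dual keeps $n_I$, and replaces $h_I$ and $g_I$ by $|I|-g_I$ and $|I|-h_I$ respectively. Writing $x_I$ for the variables $x_i$ with $i\in I$, the usual duality of Schur polynomials reads
\begin{equation}\label{eq-schurdual}
s_{(\lambda^I)^*}(x_I)=\Big(\prod_{i\in I}x_i\Big)^{n_I}s_{\lambda^I}(x_I^{-1}).
\end{equation}

A laminar permutation $w$ determines a laminar datum $\Lambda(w)$. Its intervals are the supports of the simple columns of $w$. The column lengths of $\lambda^I$ are the heights of the columns of $w$ with support $I$. We also put
\[
\nu(w)=\sum_k\one_{[1,p_k-1]},
\]
where the sum runs over all columns of $w$, including the trivial ones.

\begin{prop}\label{prop-product}
If $w$ is laminar, then
\[
\Sch_w=x^{\nu(w)}\prod_{I\in\Lambda(w)}s_{\lambda^I}(x_I).
\]
\end{prop}

\begin{proof}
By \eqref{eq-block} and \eqref{eq-bases}, each product in Theorem \ref{thm-KP} is a fixed monomial in the $y_{ii}$, of degree $\nu(w)$, times a product
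\[
\prod_{C_k\text{ simple}}\Delta_{B'_k,\,[q_k+1,c_k]},\qquad B_k'\subset I_k,\quad |B'_k|=r_k .
\]
Fix a support $I$, and let $M_I$ be the span of the partial products over those $k$ with $I_k=I$. After shifting indices, $M_I$ is the space of Theorem \ref{thm-KP} for the Grassmannian permutation of shape $\lambda^I$ with descent at $|I|$. Its multigraded Hilbert series is therefore $s_{\lambda^I}(x_I)$.

The elements of $M_I$ involve only the variables $y_{ij}$ for which $j$ is one of the last $h_I$ elements of $I$. By laminarity, no smaller support contains such a $j$. So the spaces $M_I$ involve pairwise disjoint sets of variables, and the span of all the products is their tensor product.
\end{proof}

\begin{example}
The nonempty columns of $361452$ are
\[
C_3=\{1,2\},\qquad C_4=C_5=\{2\},\qquad C_6=\{1,2,4,5\}.
\]
Its datum consists of $[1,2]$ with the partition $(2)$, and $[3,5]$ with the partition $(1,1)$. Moreover $\nu=(2,2)$. This gives the first formula in \eqref{eq-ex1}. The remaining formulas in \eqref{eq-ex1} and \eqref{eq-ex2} are obtained in the same way.
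\end{example}

\subsection{Admissibility}

Not every laminar datum comes from a permutation, because distinct columns need distinct positions. For pairwise disjoint intervals $\bJ=(J_1<\dots<J_s)$ of $\Lambda$, define
\begin{equation}\label{eq-E}
E_\Lambda(\bJ)=\max_{1\le j\le s}\Big(\max J_j+n_{J_j}+\sum_{i>j}\big(n_{J_i}+|J_i|-g_{J_i}\big)\Big).
\end{equation}
For $s=0$ we set $E_\Lambda(\bJ)=0$. We write $E(\Lambda)$ for the value of $E_\Lambda$ on the list of roots.

\begin{defn}
A laminar datum $\Lambda$ is \emph{admissible} if, for every interval $I$ of $\Lambda$, the list $\bJ$ of its children satisfies
\[
E_\Lambda(\bJ)\le\max I-h_I .
\]
\end{defn}

\begin{prop}\label{prop-realize}
A laminar datum $\Lambda$ is of the form $\Lambda(w)$ for a laminar permutation $w\in S_N$ if and only if it is admissible and $N\ge E(\Lambda)$.
\end{prop}

We prove necessity here, and sufficiency in the next subsection.

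\begin{proof}[Proof of necessity]
Let $w\in S_N$ be laminar with datum $\Lambda$. Let $\bJ=(J_1<\dots<J_s)$ be pairwise disjoint supports, with $s\ge1$, and let $K$ be the largest position of a column whose support is in $\bJ$. We claim that $K\ge E_\Lambda(\bJ)$.

First, no column with support in $\bJ$ has its position among the first $|J_i|-g_{J_i}$ elements of $J_i$. To see this, let $C_k$ have support $J_i$ and height $g_{J_i}$, so that these elements form $[p_k,q_k]$. For $l\in[p_k,q_k]$ we have $w(l)<w(k)$, and so $C_l\supset[1,p_k-1]$. If $C_l$ is simple, its support therefore lies in $[p_k,l-1]$. This is a proper subset of $J_i$.

Now fix $j$, and note that $K>\max J_s$. The interval $[\max J_j+1,K]$ contains the positions of all $\sum_{i\ge j}n_{J_i}$ columns with supports $J_j,\dots,J_s$. It also contains the first $|J_i|-g_{J_i}$ elements of $J_i$ for each $i>j$. All these positions are distinct, which proves the claim.

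If $\bJ$ is the list of roots, we get $E(\Lambda)\le K\le N$. If $\bJ$ is the list of children of $I$, apply condition (N) to a column with support $I$ and height $h_I$. Its corner is $\max I-h_I$, so $E_\Lambda(\bJ)\le K\le\max I-h_I$.
\end{proof}

\subsection{Constructing the permutation}

\begin{proof}[Proof of sufficiency in Proposition \ref{prop-realize}]
We use induction on the number of intervals. The empty datum is realized by the identity. Otherwise, let $J_1<\dots<J_s$ be the roots. We will write down a sequence of $N$ distinct real numbers, and take for $w$ the permutation with the same relative order.

Choose bounded open intervals of real numbers $\Omega_1>\Omega_2>\dots>\Omega_s$ with disjoint closures. Consider a root $J_i=[p,c]$. Write $h=h_{J_i}$ and $n=n_{J_i}$, and let $r_1\ge\dots\ge r_n$ be the column lengths of $\lambda^{J_i}$. The intervals of $\Lambda$ properly contained in $J_i$, translated to the left by $p-1$, form an admissible datum. By the admissibility condition at $J_i$, its invariant $E$ is at most $|J_i|-h$. By induction it is the datum of a laminar permutation $u_i\in S_{|J_i|-h}$.

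Choose distinct numbers $a_p,\dots,a_c$ and $b_1<\dots<b_n$ in $\Omega_i$ with the following properties.
\begin{enumerate}
\item[(a)] The numbers $a_p,\dots,a_{c-h}$ have the same relative order as $u_i$.
\item[(b)] The numbers $a_{c-h+1}<\dots<a_c$ are larger than all of these.
\item[(c)] We have $a_t>b_j$ exactly when $t>c-r_j$.
\end{enumerate}

We now fill the positions $1,\dots,N$ from left to right, using a stack which is initially empty.
\begin{itemize}
\item At a position that lies in no root, pop the stack and write the popped number. If the stack is empty, write instead a \emph{fresh} number. This is a number that is smaller than everything written so far, and lies above $\Omega_i$ for every root $J_i$ still to come.
\item On reaching a root $J_i=[p,c]$, let $d$ be the smaller of $g_{J_i}$ and the size of the stack. Write $a_p,\dots,a_{c-d}$. Fill the last $d$ positions of $J_i$ by popping the stack $d$ times. Then push $b_n,\dots,b_1$, so that $b_1$ is on top.
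\end{itemize}
The numbers on the stack always increase from top to bottom. Also, everything written to the left of $J_i$ lies above $\Omega_i$.

Let us check that the stack is empty at the end. Let $j$ be the largest index such that the stack is empty just before the numbers $b$ of $J_j$ are pushed; the index $1$ has this property. By the choice of $j$, the stack is nonempty from that push until the numbers $b$ of $J_s$ have been pushed. So, until the stack is finally exhausted, a number is popped at every position after $\max J_j$, except at the first $|J_i|-g_{J_i}$ positions of each $J_i$ with $i>j$. The last pop therefore occurs at position
\[
\max J_j+\sum_{i\ge j}n_{J_i}+\sum_{i>j}\big(|J_i|-g_{J_i}\big)\le E(\Lambda)\le N .
\]

It remains to compute the columns of the resulting permutation $w$. A fresh number is smaller than all its predecessors, so its column is trivial.

Consider a number $a_t$ written inside $J_i=[p,c]$. If $t\le c-h$, its column is the union of $[1,p-1]$ with the corresponding column of $u_i$, translated to the right by $p-1$. If $t>c-h$, its column is $[1,p-1]$ by (b). So these entries produce exactly the simple columns prescribed by $\Lambda$ for the intervals properly contained in $J_i$.

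Finally, consider a number $b_j$ belonging to $J_i=[p,c]$, written at a position $k>c$. All entries to the left of $p$ exceed $b_j$. Inside $J_i$, the entries exceeding $b_j$ are those in the last $r_j$ positions. This follows from (c), because the $d\le r_j$ popped entries lie above $\Omega_i$. While $b_j$ is on the stack no fresh number is written. So each entry strictly between the positions $c$ and $k$ either belongs to a later root, or was above $b_j$ on the stack. In both cases it is smaller than $b_j$. Hence
\[
C_k=[1,p-1]\cup[c-r_j+1,c],
\]
which is simple, with support $J_i$ and height $r_j$.

Thus all columns are trivial or simple, with the prescribed supports and heights. The two columns of an overlapping pair come from the same root $J_i=[p,c]$. If both come from $u_i$, the pair is of type (N) by induction. Otherwise one comes from some $b_j$, and the other has position at most $c-h\le c-r_j$. This is again type (N). So $w$ is laminar and $\Lambda(w)=\Lambda$.
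\end{proof}

\begin{example}
The dual of the datum of $361452$ consists of $[1,2]$ with the partition $(2)$, and $[3,5]$ with the partition $(1)$. Its invariant $E$ equals $\max(2+2+3,\ 5+1)=7$.

For the first root we choose $a_1<b_1<b_2<a_2$. For the second we choose smaller numbers $a_3<a_4<b_1'<a_5$. The procedure writes
\[
a_1,\ a_2,\ a_3,\ a_4,\ b_1,\ b_1',\ b_2,
\]
which is the permutation $4712536$ of \eqref{eq-ex1}.
\end{example}

\section{The classification}\label{sec-main}

\subsection{The main theorem}

\begin{thm}\label{thm-main}
Let $w$ be a permutation.
\begin{enumerate}
\item[\rm(i)] The identity $x^\mu\Sch_w(x^{-1})=\Sch_v(x)$ holds if and only if $w$ and $v$ are laminar, $\Lambda(v)=\Lambda(w)^*$, and
\begin{equation}\label{eq-mu}
\mu=\nu(w)+\nu(v)+\sum_{I\in\Lambda(w)}n_I\one_I .
\end{equation}
\item[\rm(ii)] The permutation $w$ is complementable if and only if it avoids
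\[
1432,\quad 14253,\quad 24153,\quad 31524
\]
and, for every interval $I$ of $\Lambda(w)$ with children $J_1<\dots<J_s$ and every $1\le j\le s$,
\begin{equation}\label{eq-room}
\max J_j+n_{J_j}+\sum_{i>j}\big(n_{J_i}+h_{J_i}\big)\ \le\ \min I-1+g_I .
\end{equation}
\item[\rm(iii)] If $w$ is complementable, then $\Sch_w$ has a complement $\Sch_v$ with $v\in S_N$ if and only if $N\ge E(\Lambda(w)^*)$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $w$ and $v$ are laminar with dual data. By Proposition \ref{prop-product} and \eqref{eq-schurdual}, the identity in (i) then holds for the vector $\mu$ of \eqref{eq-mu}, and hence for no other $\mu$. Conversely, if the identity holds, then $w$ and $v$ are laminar by Proposition \ref{prop-laminar}, and their data are dual by Proposition \ref{prop-match}. This proves (i).

By (i), $w$ is complementable if and only if it is laminar and $\Lambda(w)^*$ is the datum of a laminar permutation. The first condition is translated into patterns by Proposition \ref{prop-patterns}. By Proposition \ref{prop-realize}, the second says that $\Lambda(w)^*$ is admissible. In the dual datum, the quantity $|J_i|-g_{J_i}$ of \eqref{eq-E} becomes $h_{J_i}$, and the bound $\max I-h_I$ becomes $\min I-1+g_I$. So admissibility of $\Lambda(w)^*$ is the system \eqref{eq-room}, which proves (ii). Part (iii) follows from (i) and the bound on $N$ in Proposition \ref{prop-realize}.
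\end{proof}

\begin{rmk}
Formula \eqref{eq-mu} can be rewritten as
\[
\mu=\nu(v)+\sum_{C_k(w)\text{ trivial}}\one_{[1,p_k-1]}+\sum_{C_k(w)\text{ simple}}\one_{[1,c_k]} .
\]
Every summand is a partition. This recovers the theorem of Fan, Guo and Liu that $\mu$ must be a partition \cite[Theorem 1.1]{FGL}.
\end{rmk}

\begin{example}\label{eg-room}
The datum of $13254$ consists of $I=[1,4]$ and its child $J_1=[1,2]$, both carrying the partition $(1)$. The inequality \eqref{eq-room} reads $3\le1$, so $13254$ is not complementable. For $1325674$ the outer interval is $[1,6]$, with the partition $(1,1,1)$, and the inequality becomes $3\le3$.
\end{example}

\subsection{Consequences for pattern avoidance}

The complementable permutations are not closed under taking patterns. We finish by identifying the smallest closed class that contains them, and the largest one that they contain.

\begin{cor}\label{cor-patterns}
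\leavevmode
\begin{enumerate}
\item[\rm(i)] A permutation occurs as a pattern in some complementable permutation if and only if it avoids $1432$, $14253$, $24153$ and $31524$.
\item[\rm(ii)] All patterns of a permutation are complementable if and only if it avoids these four patterns and $13254$.
\end{enumerate}
\end{cor}

\begin{proof}
We begin with (ii). A permutation avoiding the five patterns is laminar, and its distinct supports are disjoint, by Proposition \ref{prop-patterns}. No interval has children, so the system \eqref{eq-room} is empty and the permutation is complementable. The same applies to each of its patterns. Conversely, none of the five patterns is complementable, by Theorem \ref{thm-main} and Example \ref{eg-room}.

In (i), the condition is necessary by Theorem \ref{thm-main}. For the converse, let $w$ be laminar, let $I$ be one of its supports, and put $c=\max I$. Form $w^+$ by replacing the entry $w(c)$ with two adjacent entries whose values are consecutive and increasing. None of the four patterns contains two such entries. So $w^+$ is again laminar, and it contains $w$.

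The columns of $w^+$ are easy to describe. The column $C_c(w)$ now appears twice, and in each later column the position $c$ is doubled. Thus supports to the right of $c$ are translated by one, supports containing $c$ become longer by one, and the other supports are unchanged. A height increases, by one, exactly when $q_k<c\le c_k$. By laminarity this happens exactly for the columns with support $I$.

Suppose that the repeated column $C_c(w)$ is simple, and that its support is a child of some interval $I'$. Condition (N) shows that $c$ lies in $I'$ and is not its last element. Hence $I'\supsetneq I$.

It follows that passing from $w$ to $w^+$ adds $1$ to the right side of the inequalities \eqref{eq-room} at $I$, and leaves their left sides unchanged. At any other interval that does not contain $I$, the two sides are either unchanged or both increased by $1$.

Now list the supports so that each one comes after those it contains. Apply the construction to each in turn, as many times as is needed to satisfy its inequalities. No step disturbs the inequalities already arranged. The result is a complementable permutation containing $w$.
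\end{proof}

\begin{cor}
Every permutation avoiding the six patterns \eqref{eq-six} is complementable, and no permutation containing $1432$ is complementable. However, there are complementable permutations containing $13254$ and complementable permutations containing $361452$. The complementable permutations are not characterized by the avoidance of any set of patterns.
\end{cor}

\begin{proof}
The first sentence is part of Corollary \ref{cor-patterns}. The examples are given in \eqref{eq-ex1} and \eqref{eq-ex2}. For the last sentence, $1325674$ is complementable, while its pattern $13254$ is not.
\end{proof}

\begin{rmk}
One might read the conjecture of \cite{FGL} as requiring $v$ to lie in the same symmetric group as $w$. It fails under this reading as well, since $\Sch_{1325674}$ is its own complement. Parts (ii) and (iii) of Theorem \ref{thm-main} give the correct criterion for this version of the question.
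\end{rmk}

\end{document}
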